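\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\G{\mathbf{G}}
\def\e{\epsilon}
\def\calP{\mathcal{P}}
\DeclareMathOperator{\tow}{tow}
\DeclareMathOperator{\wt}{wt}
\newenvironment{proofof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}

\begin{document}

\title{The dividing lines for arithmetic regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green's arithmetic regularity lemma supplies, for each $A\subseteq\F_p^n$, a subspace of bounded codimension on most of whose cosets $A$ is Fourier-uniform. It has two unavoidable defects: the bound is of tower type, and some cosets may be non-uniform. Terry and Wolf showed that both disappear when $A$ is stable, and asked which sets admit efficient regularity.

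We identify the cause of each defect. A subset of any finite abelian group that omits a single pattern on a cube has a regularity lemma with doubly exponential bounds, and two exponentials are necessary. Among classes of subsets of $\F_p^n$ closed under restriction to affine subspaces, only the class of all sets requires tower-type bounds. Such a class can dispense with non-uniform cosets if and only if it omits some flag, a configuration modelled on an example of Green and Sanders.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Several dividing lines from model theory are visible in Szemer\'edi's regularity lemma. For general graphs the lemma requires a tower-type number of parts \cite{Gowers}, and some pairs of parts must be allowed to be irregular. Malliaris and Shelah \cite{MS} proved that neither problem arises for stable graphs, which are those without large half-graphs.

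The arithmetic regularity lemma of Green \cite{Green} has the same two defects. It states that each $A\subseteq\F_p^n$ has an \emph{$\e$-regular} subspace $H$ of bounded codimension: on all but an $\e$-proportion of the cosets of $H$, the non-trivial Fourier coefficients of $A$ have size at most $\e$. In other finite abelian groups, Bohr sets take the place of subspaces. The codimension may have to be a tower whose height is a power of $1/\e$ \cite{Green,HLMS}. Moreover, Green and Sanders \cite{GS} showed that one cannot ask for $H$ to be \emph{totally $\e$-uniform}, that is, to have no exceptional cosets.

Terry and Wolf \cite{TW} removed both defects for stable subsets of $\F_p^n$. Their theorem has since been sharpened and carried to other groups \cite{TW2,CPT,Conant}. Efficient regularity lemmas are also known for sets of bounded VC-dimension \cite{AFZ,Sisask}. For the still larger class of sets of bounded $\mathrm{VC}_2$-dimension \cite{TW3}, Sheats and Terry \cite{ST} obtained approximations by high-rank quadratic factors of triply exponential complexity, when $G=\F_p^n$ and $p$ is odd.

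Each of these results gives a sufficient condition borrowed from graphs or hypergraphs. The question behind \cite{TW} was which sets admit efficient arithmetic regularity, and how unstable a set has to be before this becomes impossible. Our answer is that such a set has to contain every small pattern. Say that a subset $A$ of an abelian group $G$ \emph{omits a pattern of dimension $k$} if some function $\{0,1\}^k\to\{0,1\}$ is not of the form $\omega\mapsto 1_A(x+\omega_1h_1+\dots+\omega_kh_k)$ with $x,h_1,\dots,h_k\in G$.

\begin{theorem}[One omitted pattern gives efficient regularity]\label{thm:main}
Let $0<\e<1/2$, let $G$ be a finite abelian group, and suppose that $A\subseteq G$ omits a pattern of dimension $k$. Then $A$ has an $\e$-regular Bohr set whose rank $d$ and radius $\rho$ satisfy
\[
d+\log(1/\rho)\leq \exp\exp\big(C\e^{-3}(k+\log\log(2/\e))\big),
\]
where $C$ is an absolute constant. If $G=\F_p^n$, then $A$ has an $\e$-regular subspace whose codimension obeys the same bound, with $C$ depending on $p$.
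\end{theorem}

The hypothesis covers sets of bounded $\mathrm{VC}_s$-dimension for every $s$, and level sets of polynomials of every fixed degree.

In the finite-field model we obtain a dichotomy. Fix $p$, and call a class of subsets of the spaces $\F_p^n$ \emph{hereditary} if it is closed under taking preimages by injective affine maps. Write $\tow(t)$ for a tower of twos of height $\lfloor t\rfloor$.

\begin{corollary}[Only the class of all sets needs a tower]\label{cor:dich}
Let $\calP$ be hereditary, and let $m(\e)$ be the least integer such that every member of $\calP$ has an $\e$-regular subspace of codimension at most $m(\e)$. If $\calP$ contains all sets, then $m(\e)\geq\tow(c_p\e^{-1/2})$ for small $\e$. Otherwise $m(\e)$ is bounded by a fixed number of exponentials of $1/\e$, and by $\exp\exp(\e^{-3+o(1)})$ if $p\leq3$.
\end{corollary}

Nothing of this kind holds for graphs, where the class of bipartite graphs already requires tower-type bounds.

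The second defect has a different cause. A \emph{$k$-flag} for $A\subseteq\F_p^n$ is a tuple $(x,v_1,\dots,v_k)$ such that the affine subspace
\[
x+v_i+\langle v_{i+1},\dots,v_k\rangle
\]
lies in $A$ when $i$ is odd, and in its complement $\neg A$ when $i$ is even. The Green--Sanders example has long flags, and it turns out that flags are the only obstruction to total uniformity. By the \emph{degree} of a set we mean the degree of its indicator function as a polynomial over $\F_p$.

\begin{theorem}[Non-uniform cosets come from flags]\label{thm:flags}
For a hereditary class $\calP$ the following are equivalent.
\begin{enumerate}[(a)]
\item For some $k$, no member of $\calP$ has a $k$-flag.
\item For every $\psi:\mathbb{N}\to(0,1)$ there is $D$ such that each member of $\calP$ agrees, for some $d\leq D$, with a set of degree at most $d$ outside a set of density at most $\psi(d)$.
\item For every $\e>0$ there is $m$ such that each member of $\calP$ has a totally $\e$-uniform subspace of codimension at most $m$.
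\item The conclusion of (c) holds for $\e=p^{-3}$.
\end{enumerate}
\end{theorem}

Our proof of Theorem \ref{thm:flags} gives no explicit bound in (c). The last result shows that no efficient bound exists, and that the two exponentials in Theorem \ref{thm:main} are needed.

\begin{theorem}[Lower bounds]\label{thm:lower}
For each prime $p$ there is $c>0$ such that for all small $\e$ there are subsets $A_1,A_2$ of vector spaces over $\F_p$ with the following properties. Both omit a fixed pattern of dimension $3p+5$, neither has a $(3p+5)$-flag, and
\begin{enumerate}[(a)]
\item every $\e$-regular subspace for $A_1$ has codimension at least $\exp\exp(c\e^{-1/2})$;
\item every totally $\e$-uniform subspace for $A_2$ has codimension at least $\tow(c\e^{-1/2})$.
\end{enumerate}
\end{theorem}

Section \ref{sec:patterns} contains examples and basic facts about patterns and flags, and Section \ref{sec:reg} the Fourier analysis that we need. Theorem \ref{thm:main} is proved in Section \ref{sec:main}. Although the sets concerned may have structure of arbitrarily high degree, that proof uses no inverse theorem for the Gowers norms. Theorems \ref{thm:flags} and \ref{thm:lower} are proved in Sections \ref{sec:flags} and \ref{sec:lower}. In Section \ref{sec:remarks} we deduce Corollary \ref{cor:dich} and list some open problems.

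\section{Patterns and flags}\label{sec:patterns}

To prove Theorem \ref{thm:main} and Corollary \ref{cor:dich} together, we work in two settings at once.
\begin{enumerate}[(I)]
\item $G$ is any finite abelian group, $R=\Z$ and $J=\{0,1\}$.
\item $G=\F_p^n$ and $R=J=\F_p$.
\end{enumerate}
Implied constants may depend on $p$ in statements about $\F_p^n$, and are otherwise absolute.

\begin{definition}[Cubes and patterns]
A \emph{$k$-cube} is a map $\phi:J^k\to G$ of the form $\phi(\omega)=x+\omega\cdot h$, where $x\in G$, $h\in G^k$ and $\omega\cdot h:=\sum_i\omega_ih_i$. It need not be injective. A \emph{pattern of dimension $k$} is a function $\sigma:J^k\to\{0,1\}$. The set $A\subseteq G$ \emph{omits} $\sigma$ if $1_A\circ\phi\neq\sigma$ for every $k$-cube $\phi$.
\end{definition}

\begin{example}[Bounded $\mathrm{VC}_s$-dimension]
The $\mathrm{VC}_s$-dimension of $A$ is at least $k$ if there are elements $a_{i,j}$ and $b_S$, for $i\in[s]$, $j\in[k]$ and $S\subseteq[k]^s$, such that $a_{1,j_1}+\dots+a_{s,j_s}+b_S\in A$ exactly when $(j_1,\dots,j_s)\in S$. These sums are vertices of a cube, and a change of base point can be absorbed into the $b_S$. So a set of $\mathrm{VC}_s$-dimension less than $k$ omits a pattern of dimension $sk+2^{k^s}$.
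\end{example}

\begin{example}[Flags and stability]
If $(x,v_1,\dots,v_{2k})$ is a flag, then $(x+v_{2i-1})+v_{2j}\in A$ exactly when $i\leq j$. Thus a set which is $k$-stable in the sense of \cite{TW} has no $2k$-flag. The Green--Sanders example consists of the vectors in $\F_3^n$ whose first non-zero coordinate is $1$. It has the $n$-flag $(0,e_1,-e_2,e_3,-e_4,\dots)$.
\end{example}

Call $(x,v_1,\dots,v_k)$ a \emph{weak $k$-flag} if, for all non-zero $\omega\in\{0,1\}^k$, we have $x+\omega\cdot v\in A$ exactly when the first non-zero coordinate of $\omega$ has odd index. A set without weak $k$-flags has no $k$-flag, and omits a fixed pattern of dimension $k$. The next lemma shows that many unstable sets, such as quadrics of high rank, are of this kind.

\begin{lemma}[Flags force large degree]\label{lem:degree}
A subset of $\F_p^n$ with a weak $k$-flag, $k\geq2$, has degree at least $k-1$.
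\end{lemma}

\begin{proof}
Take the alternating sum of $1_A(x+\omega\cdot v)$ over all $\omega\in\{0,1\}^k$ with $\omega_k=1$. The terms with $(\omega_1,\dots,\omega_{k-2})\neq0$ cancel in pairs on changing $\omega_{k-1}$. The other two terms sum to $\pm1$. Hence a derivative of $1_A$ of order $k-1$ is non-zero.
\end{proof}

For $0<\alpha<1$, let $K_k(\alpha)$ be the least $K$ such that every subset of $J^K$ of density at least $\alpha$ contains the image of $J^k$ under an injective affine map $R^k\to R^K$. By averaging over slices, all larger $K$ have the same property. In setting (II), the finiteness of $K_k(\alpha)$ is a theorem of Furstenberg and Katznelson \cite{FK}. The following bounds come from standard arguments.

\begin{lemma}[Dense sets contain cubes]\label{lem:K}
In setting (I), and in setting (II) with $p\leq3$, we have $K_k(\alpha)\leq e^{O(k)}\log(2/\alpha)$. In setting (II) with $p\geq5$, $K_k(\alpha)$ is bounded by $O(k)$ exponentials of $1/\alpha$.
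\end{lemma}

\begin{proof}
Let $K:=K_1(\alpha/2)$, and let $X\subseteq J^K\times J^{K'}$ have density at least $\alpha$. For at least an $\alpha/2$-proportion of $y\in J^{K'}$, the slice of $X$ at $y$ has density at least $\alpha/2$, and so contains one of the at most $|J|^{2K}$ images of $J$. Taking the most popular image gives
\[
K_{k+1}(\alpha)\leq K+K_k(\alpha|J|^{-2K}/2).
\]
It therefore suffices to treat $k=1$. The bound $K_1(\alpha)=O(\log(2/\alpha))$ is trivial when $|J|=2$, and is the theorem of Ellenberg and Gijswijt \cite{EG} when $J=\F_3$.

For $p\geq5$ we use Mili\'cevi\'c's inverse theorem \cite{Mil}: if $s\leq p$, $|f|\leq1$ and $\|f\|_{U^s}\geq\beta$, then $f$ has correlation at least $\exp(-O(\log^{O(1)}(2/\beta)))$ with a polynomial phase of degree less than $s$. Suppose that $X\subseteq\F_p^n$ has density $\alpha'\geq\alpha$ and contains no line, where $p^n>2\alpha^{-p}$. The generalised von Neumann inequality for $p$-term progressions gives $\|1_X-\alpha'\|_{U^{p-1}}\geq\alpha^p/2p$. So $1_X-\alpha'$ has correlation at least $\delta$ with the phase of a polynomial $P$ of degree less than $p$, where $1/\delta$ is quasipolynomial in $1/\alpha$.

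A form of degree $d$ vanishes identically on a subspace of dimension $\gg_d n^{1/d}$. Indeed, one can choose a basis successively by the Chevalley--Warning theorem, as the $j$th vector has to satisfy $O_d(j^{d-1})$ homogeneous equations. Apply this to the leading form of $P$. On each coset of the resulting subspace, $P$ has smaller degree. By iteration we partition $\F_p^n$ into affine subspaces of dimension $\gg n^{1/p!}$ on which $P$ is constant. On one of these, $X$ has density at least $\alpha'+\delta/2$. There can be at most $2/\delta$ such increments, so $K_1(\alpha)\leq\exp\exp(O(1/\delta))$.
\end{proof}

The bound for $p\geq5$ is used only in Corollary \ref{cor:dich}.

\section{Regularity and dissociativity}\label{sec:reg}

We regard characters as homomorphisms $\gamma:G\to\R/\Z$, and write $e(t):=\exp(2\pi it)$. Given a set $\Gamma$ of $d\geq1$ characters and $0<\rho<1$, the \emph{Bohr set} of rank $d$ and radius $\rho$ is
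\[
B=B(\Gamma,\rho):=\{x\in G:\|\gamma(x)\|_{\R/\Z}<\rho\text{ for all }\gamma\in\Gamma\}.
\]
Its \emph{complexity} is $d+\log(1/\rho)$. We call $B$ \emph{smooth} if
\begin{equation}\label{eq:smooth}
|B\,\triangle\,(B+b)|\leq200d\kappa|B|\qquad\text{whenever }0<\kappa\leq\tfrac1{100d}\text{ and }b\in B(\Gamma,\kappa\rho).
\end{equation}
We use two standard facts \cite[Section 4.4]{TV}. First, $|B(\Gamma,\rho)|\geq\rho^d|G|$. Secondly, $B(\Gamma,\rho')$ is regular in the sense of Bourgain, and hence smooth, for some $\rho'\in[\rho/2,\rho]$. Note also that a Bohr set in $\F_p^n$ of radius at most $1/p$ is a subspace of codimension at most $d$.

\begin{definition}[$\e$-uniform and $\e$-regular]
Given $A\subseteq G$ and a Bohr set $B$, put
\[
f_B(x):=\E_{y\in B}1_A(x+y),\qquad F_x(\gamma):=\E_{y\in B}\big(1_A(x+y)-f_B(x)\big)e(\gamma(y)).
\]
The point $x$ is \emph{$\e$-uniform} if $|F_x(\gamma)|\leq\e$ for all $\gamma$. We say that $B$ is \emph{$\e$-regular} for $A$ if all but at most $\e|G|$ points are $\e$-uniform, and \emph{totally $\e$-uniform} if all points are.
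\end{definition}

This is the notion of uniformity used in \cite{TW}. From now until the end of Section \ref{sec:main}, fix $0<\e<1/2$ and a set $A\subseteq G$ that omits a pattern $\sigma$ of dimension $k\geq1$. Put
\begin{equation}\label{eq:param}
\alpha:=(\e/8)^4,\qquad K:=\max\{2,K_k(\alpha)\},\qquad N:=|J|^K,\qquad\eta:=3^{-N}.
\end{equation}
A single point contains no injective image of $J^k$, so $N>1/\alpha$. Given a Bohr set $B$, let
\[
\Delta:=\{\gamma:|\E_{y\in B}e(\gamma(y))|>\eta\}.
\]
This set is symmetric and contains $0$. If $B$ is a subspace, then $\Delta=B^\perp$.

\begin{definition}[Dissociated and generated]
A list of characters is \emph{dissociated} if no non-trivial combination of its entries with coefficients in $\{0,\pm1\}$ lies in $\Delta$. A character is \emph{generated} by a list if it differs by an element of $\Delta$ from a combination of the entries with coefficients in $\{0,\pm1\}$.
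\end{definition}

The next lemma is a form of Chang's lemma \cite{Chang}. Dissociativity relative to a Bohr set is used in a similar way by Sanders \cite{Sanders}.

\begin{lemma}[Dissociated frequencies give many traces]\label{lem:chang}
Let $r\leq N$, let $\gamma_1,\dots,\gamma_r$ be dissociated, and let $x_1,\dots,x_r\in G$ satisfy $|F_{x_i}(\gamma_i)|\geq\delta>0$. If the vector $S(y):=(1_A(x_i+y))_{i\leq r}$ takes at most $Q$ values, then $r\leq2\delta^{-2}\log(2Q)$.
\end{lemma}

\begin{proof}
Choose complex numbers $c_i$ of modulus $1$ with $c_iF_{x_i}(\gamma_i)\geq\delta$. For $S\in\{0,1\}^r$ put
\[
Z_{S,i}(y):=\operatorname{Re}\big(c_i(S_i-f_B(x_i))e(\gamma_i(y))\big)\in[-1,1],\qquad Z_S:=\sum_iZ_{S,i}.
\]
Then $\E_{y\in B}Z_{S(y)}(y)\geq\delta r$. For fixed $S$, convexity gives
\[
\E_{y\in B}\exp(\delta Z_S(y))\leq(\cosh\delta)^r\,\E_{y\in B}\prod_i\big(1+Z_{S,i}(y)\tanh\delta\big)\leq e^{\delta^2r/2}(1+3^r\eta),
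\]
where we have expanded the product into characters and used dissociativity. Summing over the values of $S(y)$ and applying Jensen's inequality, we get $e^{\delta^2r}\leq2Qe^{\delta^2r/2}$.
\end{proof}

Part (a) below is the only place in the proof of Theorem \ref{thm:main} where the omitted pattern is used.

\begin{lemma}[Cubes carry few dissociated frequencies]\label{lem:few}
\leavevmode
\begin{enumerate}[(a)]
\item Let $\phi$ be a $K$-cube and $I\subseteq J^K$. If $(\gamma_\omega)_{\omega\in I}$ is dissociated and $|F_{\phi(\omega)}(\gamma_\omega)|\geq\e$ for all $\omega\in I$, then $|I|\leq\e N/32$.
\item For each $x\in G$ there is a list $\Gamma_x$ of fewer than $N$ characters which generates every $\gamma$ with $|F_x(\gamma)|\geq\e/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the family of sets $\{\omega\in J^K:\phi(\omega)+y\in A\}$, where $y\in G$. Suppose that it shatters a set of density at least $\alpha$. Then it shatters $\lambda(J^k)$ for some injective affine map $\lambda$, and so one of the $k$-cubes $y+\phi\circ\lambda$ realises $\sigma$, which is impossible. By the Sauer--Shelah lemma the family therefore has at most $(e/\alpha)^{\alpha N}$ members. Since $\alpha N>1$ and $\log(e/\alpha)\leq4\alpha^{-1/4}$, Lemma \ref{lem:chang} gives
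\[
|I|\leq4\e^{-2}\alpha N\log(e/\alpha)\leq16\e^{-2}\alpha^{3/4}N=\e N/32.
\]

For (b), apply Lemma \ref{lem:chang} with all $x_i=x$ and $Q=2$. As $8\e^{-2}\log4<N$, there is no dissociated list of $N$ characters with $|F_x(\gamma)|\geq\e/2$. A maximal dissociated list of such characters will serve as $\Gamma_x$.
\end{proof}

\section{Efficient regularity in the absence of a pattern}\label{sec:main}

The usual proof of the regularity lemma picks a large Fourier coefficient on each non-uniform coset and adjoins all of the corresponding characters. This exponentiates the codimension at every step. We shall show that most of these characters are short sums of characters from a set of only polynomial size.

There are two stages. By Lemma \ref{lem:few}, the character at a typical point is generated by those at the other vertices of a random cube through it. We then steer these cubes so that the other vertices are closer to a fixed small set. The second stage resembles the recovery of a low-degree polynomial from its values on a Hamming ball, and a similar splitting of coordinates into blocks appears in \cite{BGKL}.

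Fix a smooth Bohr set $B=B(\Gamma,\rho)$ of rank $d$ and complexity $M\geq N$. For each $x\in G$ that is not $\e$-uniform, choose $\gamma_x$ with $|F_x(\gamma_x)|>\e$. For all other $x$ put $\gamma_x:=0$. Given $X\subseteq G$, say that a $K$-cube $\phi$ is \emph{good for $X$} if $\gamma_{\phi(0)}$ is generated by the list
\[
\big(\gamma_{\phi(\omega)}:\omega\neq0,\ \phi(\omega)\in X\big).
\]

\begin{lemma}[Most frequencies are locally generated]\label{lem:core}
There is a set $X\subseteq G$ of density at least $1-\e/16$ such that for every $x\in X$, the cube $\omega\mapsto x+\omega\cdot h$ is good for $X$ for at least half of all $h\in G^K$.
\end{lemma}

\begin{proof}
Start with $X=G$, and delete points that violate the conclusion, one at a time, until there are none. For a deleted point $x$, let $X_x$ be the set present just before its deletion. Let $\beta$ be the density of the deleted points.

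Choose a $K$-cube $\phi$ uniformly at random. Call $\omega\in J^K$ \emph{fresh} if $x=\phi(\omega)$ was deleted and $\gamma_x$ is not generated by $(\gamma_{\phi(\omega')}:\omega'\neq\omega,\ \phi(\omega')\in X_x)$. The vertex $0$ is fresh with probability at least $\beta/2$. So is every other vertex, since the distribution of $\phi$ is invariant under reflections of $\{0,1\}^K$ in setting (I), and under translations of $\F_p^K$ in setting (II). Hence some cube has at least $\beta N/2$ fresh vertices.

The characters at the fresh vertices are dissociated. Otherwise, take a non-trivial combination lying in $\Delta$, and among the vertices involved choose one whose image was deleted first. That vertex cannot be fresh. In particular these characters are non-zero, so they belong to points that are not $\e$-uniform. Lemma \ref{lem:few}(a) now gives $\beta N/2\leq\e N/32$.
\end{proof}

\begin{proposition}[Few characters generate most frequencies]\label{prop:descent}
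There are a set of characters $\Gamma^*$ and an integer $L$, with $|\Gamma^*|,L\leq M^{O(K^3)}$, such that for all but at most $3\e|G|/16$ points $x$, the character $\gamma_x$ is a signed sum of at most $L$ elements of $\Gamma^*\cup\Delta$, repetitions being allowed.
\end{proposition}

\begin{proof}
\emph{Step 1: coordinates.} Let $B_0:=B(\Gamma,\e\rho/800d)$. If $b\in B_0$, then $|B\triangle(B+b)|\leq\e|B|/4$ by (\ref{eq:smooth}). Hence $|f_B(y+b)-f_B(y)|\leq\e/4$, and
\begin{equation}\label{eq:shift}
|F_y(\gamma)|\geq|F_{y+b}(\gamma)|-\e/2\qquad\text{for all $y$ and $\gamma$}.
\end{equation}
If a set $W$ has density $\lambda$, then on average over $g\in G$ the complement of $W\cup(W+g)$ has density $(1-\lambda)^2$. Since $1/\e\leq N\leq M$, the density of $B_0$ is at least $\exp(-O(M^2))$. So there are $m=O(M^2)$, with $m\geq2$, and $g\in G^m$ such that all but at most $\e|G|/16$ points have the form $b+g\cdot z$ with $b\in B_0$ and $z\in J^m$. Here $g\cdot z:=\sum_iz_ig_i$. Let $\wt(z)$ denote the number of non-zero coordinates of $z$.

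\emph{Step 2: cubes that reduce the weight.} Put $s:=(|J|-1)K$, and let $\ell_1,\dots,\ell_s$ be the affine functions $\omega\mapsto1-\omega_i/c$, where $i\leq K$ and $c\in J\setminus\{0\}$. They map $J^K$ into $J$, they all equal $1$ at $0$, and each non-zero $\omega\in J^K$ is a zero of one of them. For each $z\in J^m$ with $\wt(z)\geq s$, fix a decomposition $z=z^{(1)}+\dots+z^{(s)}$ into vectors with disjoint supports, each of weight at least $\lfloor\wt(z)/s\rfloor$. The map
\[
D_z:J^K\to J^m,\qquad D_z(\omega):=\sum_{j=1}^s\ell_j(\omega)z^{(j)},
\]
is affine and satisfies
\begin{equation}\label{eq:weight}
D_z(0)=z,\qquad\wt(D_z(\omega))\leq\Big(1-\frac1{2s}\Big)\wt(z)\quad\text{for }\omega\neq0.
\end{equation}

\emph{Step 3: descent.} Put
\[
a:=2s\log(2N),\qquad t:=\lceil4(a\log m+\log(16/\e))\rceil=O(K^2\log M).
\]
Choose $h^{(1)},\dots,h^{(t)}\in G^K$ independently and uniformly, and let
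\[
Y:=\Big\{\sum_{i=1}^t\omega^{(i)}\cdot h^{(i)}+g\cdot z\ :\ \omega^{(i)}\in J^K,\ z\in J^m,\ \wt(z)<s\Big\}.
\]
Then $|Y|\leq N^t(|J|m)^s\leq M^{O(K^3)}$.

Let $X$ be as in Lemma \ref{lem:core}, and fix a point $x=b+g\cdot z_0\in X$ with $b\in B_0$. We maintain a list of pairs $(u,z)\in G\times J^m$, each standing for a point $b+u+g\cdot z$ of $X$. Initially the list consists of $(0,z_0)$. A pair is \emph{active} if $\wt(z)\geq s$. In round $i$, for each active pair $(u,z)$, consider the cube
\[
\phi(\omega):=b+u+\omega\cdot h^{(i)}+g\cdot D_z(\omega).
\]
If it is good for $X$, replace $(u,z)$ by the pairs $(u+\omega\cdot h^{(i)},D_z(\omega))$ with $\omega\neq0$ and $\phi(\omega)\in X$. Otherwise leave $(u,z)$ unchanged.

Conditionally on the earlier rounds, $\phi$ is a uniformly random cube with $\phi(0)=b+u+g\cdot z$. So each active pair is replaced with probability at least $1/2$. Let $\Phi$ be the sum of $\wt(z)^a$ over the active pairs. By (\ref{eq:weight}), the pairs that replace $(u,z)$ contribute at most $Ne^{-a/2s}\wt(z)^a=\wt(z)^a/2$ to $\Phi$. Thus each round multiplies the expectation of $\Phi$ by at most $3/4$, and the probability that an active pair remains after $t$ rounds is at most
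\[
(3/4)^tm^a\leq\e/16.
\]
We may therefore fix $h^{(1)},\dots,h^{(t)}$ so that this happens for at most $\e|G|/16$ starting points $x$.

\emph{Step 4: conclusion.} We have excluded at most $3\e|G|/16$ points. Let $x$ be any other point. Each replacement writes the character at a listed point as a signed sum of at most $N$ terms, one from $\Delta$ and the others attached to the new pairs. At the end no pair is active, so $\gamma_x$ is a signed sum of at most $N^t$ terms, each lying in $\Delta$ or of the form $\gamma_{b+y}$ with $y\in Y$. By (\ref{eq:shift}), either $\gamma_{b+y}=0$ or $|F_y(\gamma_{b+y})|\geq\e/2$. In both cases $\gamma_{b+y}$ is generated by the list $\Gamma_y$ of Lemma \ref{lem:few}(b). The proposition follows with $\Gamma^*:=\bigcup_{y\in Y}\Gamma_y$ and $L:=N^{t+1}$.
\end{proof}

An energy increment now gives the following statement. Together with Lemma \ref{lem:K}, its case (I) is Theorem \ref{thm:main}.

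\begin{theorem}[Efficient regularity in both settings]\label{thm:tech}
In either setting, suppose that $A$ omits a pattern of dimension $k$, and let $K$ be as in (\ref{eq:param}). Then $A$ has a smooth $\e$-regular Bohr set of complexity at most $\exp(K^{O(\e^{-3})})$. If $G=\F_p^n$, it may be taken to be a subspace.
\end{theorem}

\begin{proof}
Suppose that $B=B(\Gamma,\rho)$ is smooth, has rank $d$ and complexity $M\geq N$, and is not $\e$-regular. Take $\Gamma^*$ and $L$ from Proposition \ref{prop:descent}, and put $\theta:=\e^3/100$ and $r:=\theta\eta\rho/(200dL)$. Let $B'=B(\Gamma\cup\Gamma^*,\rho')$ be smooth, with $\rho'\in[r/2,r]$. Its complexity lies between $M$ and $M^{O(K^3)}$.

Let $b\in B'$. By (\ref{eq:smooth}),
\begin{equation}\label{eq:inv}
|B\,\triangle\,(B+b)|\leq(\theta\eta/L)|B|.
\end{equation}
It follows that $|e(\gamma(b))-1|\leq\theta/L$ for $\gamma\in\Delta$. The same holds for $\gamma\in\Gamma^*$, since $2\pi r\leq\theta/L$. Hence there are at least $13\e|G|/16$ points $x$ such that $|F_x(\gamma_x)|>\e$ and $|e(\gamma_x(b))-1|\leq\theta$ for all $b\in B'$.

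For such a point $x$, replace $y$ by $y+b$ in the definition of $F_x(\gamma_x)$, and average over $b\in B'$. Using (\ref{eq:inv}) we obtain
\[
\big|\E_{y\in B}\big(f_{B'}(x+y)-f_B(x)\big)e(\gamma_x(y))\big|\geq\e-2\theta\geq0.9\e.
\]
By the Cauchy--Schwarz inequality,
\[
\E_{x\in G}\E_{y\in B}\big(f_{B'}(x+y)-f_B(x)\big)^2\geq0.6\e^3.
\]
On the other hand, (\ref{eq:inv}) gives $|\E_{y\in B}f_{B'}(x+y)-f_B(x)|\leq\theta$ for all $x$. So the left-hand side is at most $\E f_{B'}^2-\E f_B^2+2\theta$, and therefore $\E f_{B'}^2\geq\E f_B^2+\e^3/2$.

Start with $\Gamma=\{0\}$ and $\rho=e^{-N}$, or with $\rho=e^{-N}/p$ if a subspace is wanted. Since $0\leq f_B\leq1$, we reach an $\e$-regular Bohr set within $2\e^{-3}$ steps. Initially $\log M=O(K)$, and each step multiplies $\log M$ by $O(K^3)$.
\end{proof}

\section{Building a flag in the absence of polynomial structure}\label{sec:flags}

We prove Theorem \ref{thm:flags} by compactness. Let $\G$ be an ultraproduct of spaces $\F_p^{n_i}$ along a non-principal ultrafilter. Each power of $\G$ carries its Loeb probability measure $\mu$, and we use the Fubini theorem for these measures freely.

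A \emph{polynomial} on a power of $\G$ is an ultralimit of $\F_p$-valued polynomials of bounded degree. A set is \emph{algebraic} if its indicator function is a polynomial. The algebraic sets form a Boolean algebra. An \emph{algebraic function} is a finite complex linear combination of phases $e_p(P):=e(P/p)$ with $P$ a polynomial. Equivalently, it is constant on the parts of a finite partition into algebraic sets. A non-zero polynomial function of degree at most $d$ on $\F_p^n$ is non-zero with probability at least $p^{-d}$, and so
\begin{equation}\label{eq:null}
\text{every algebraic set of measure zero is empty.}
\end{equation}

We need the theorem of Kaufman and Lovett \cite{KL}, which extends work of Green and Tao \cite{GT} to all characteristics: if $P:\F_p^n\to\F_p$ has degree at most $d$ and $|\E e_p(P)|\geq\delta$, then $P$ is a function of $O_{p,d,\delta}(1)$ polynomials of degree less than $d$. Thus if $P$ is a polynomial of degree at most $d$ on a power of $\G$, where $d\geq1$, and $\int e_p(P)\neq0$, then $e_p(P)$ is everywhere equal to a finite linear combination of phases of degree less than $d$. Part (b) of the next lemma is an analogue of Tao's algebraic regularity lemma \cite{Tao}.

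\begin{lemma}[Algebraic functions are regular]\label{lem:alg}
Let $F$ be an algebraic function.
\begin{enumerate}[(a)]
\item If $F$ is defined on $\G^j\times\G$, then $z\mapsto\int F(z,y)\,dy$ agrees almost everywhere with an algebraic function.
\item If $F$ is defined on $\G\times\G$, then $F(x,y)=\sum_{i=1}^rg_i(x)h_i(y)+F_0(x,y)$, where the $g_i$ and $h_i$ are algebraic, and where for each internal set $W$ we have $\int_WF_0(x,y)\,dy=0$ for almost all $x$.
\item If $F$ is defined on $\G$, then it is the sum of a finite linear combination of linear phases and an algebraic function orthogonal to all linear phases.
\end{enumerate}
\end{lemma}

\begin{proof}
By linearity we may assume that $F=e_p(P)$. We induct on the degree $d$ of $P$, all three statements being clear when $d\leq1$.

For (a), let $Q:=P(z,y)-P(z,y')$. If $\int e_p(Q)=0$, then $\int F(z,y)\,dy$ vanishes almost everywhere. Otherwise $e_p(Q)$ is a combination of phases of degree less than $d$. Setting $y'=0$ shows that $F$ is $e_p(P(z,0))$ times such a combination, and the induction hypothesis applies.

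For (b), let $Q:=P(x,y)-P(x,y')-P(x',y)+P(x',y')$. If $\int e_p(Q)=0$, then by the Cauchy--Schwarz inequality we may take $F_0=F$. Otherwise, setting $x'=y'=0$ shows that $F$ is $e_p(P(x,0))e_p(P(0,y))$ times a combination of phases of degree less than $d$, and the induction hypothesis applies again.

For (c), either $F$ is orthogonal to all linear phases, or $\int e_p(P-\ell)\neq0$ for some linear $\ell$. In the latter case $F$ is $e_p(\ell)$ times a combination of phases of degree less than $d$.
\end{proof}

\begin{lemma}[Sets omitting a pattern are approximately algebraic]\label{lem:approx}
Suppose that the internal set $A\subseteq\G$ omits a pattern $\sigma:\F_p^k\to\{0,1\}$. Then for each $\delta>0$ there is an algebraic set $A'$ with $\mu(A\triangle A')<\delta$.
\end{lemma}

\begin{proof}
We use the inverse theorem of Tao and Ziegler \cite{TZ}: a function on $\F_p^n$ bounded by $1$, with $U^s$ norm at least $\beta$, has correlation $\gg_{p,s,\beta}1$ with $e(P)$ for a non-classical polynomial $P$ of degree less than $s$. They also show that, up to a constant, $P=S/p^r$ modulo $1$. Here $r=O_s(1)$, and $S$ is a sum of monomials of degree less than $s$ in the coordinates, which are read as integers in $\{0,\dots,p-1\}$.

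Such an $S$ is a sum of $\{0,1\}$-valued functions, each depending on fewer than $s$ coordinates. By Lucas' theorem, its $j$th digit in base $p$ is $\binom{S}{p^j}$ modulo $p$, which is an elementary symmetric polynomial of degree $p^j$ in these functions. So the level sets of $P$ have bounded degree.

Let $g$ be the conditional expectation of $1_A$ on the $\sigma$-algebra generated by the algebraic sets. Applying the inverse theorem to an internal lift of $1_A-g$, we find that all its Gowers norms vanish. The forms $x+\omega\cdot h$, for $\omega\in\F_p^k$, are pairwise linearly independent, so averages over them are controlled by some Gowers norm \cite{GW}. Since $A$ omits $\sigma$, it follows that
\[
\int\prod_{\sigma(\omega)=1}g(x+\omega\cdot h)\prod_{\sigma(\omega)=0}\big(1-g(x+\omega\cdot h)\big)\,dx\,dh=0.
\]
A set of measure $\beta>0$ contains a positive measure of $k$-cubes, as one sees by restricting it to a random $K_k(\beta/2)$-cube. Hence $\{0<g<1\}$ is null. Then $\int(1_A-g)^2=\int g(1-g)=0$. So $A$ belongs, up to a null set, to the $\sigma$-algebra generated by the algebraic sets, and the lemma follows.
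\end{proof}

The main point of this section is that in the absence of flags, the error can be taken to be zero.

\begin{proposition}[Sets without flags are algebraic]\label{prop:exact}
If the internal set $A\subseteq\G$ has no $k$-flag, then it agrees almost everywhere with an algebraic set.
\end{proposition}

\begin{proof}
Note that Lemma \ref{lem:approx} applies to $A$. Call an algebraic set $X\subseteq\G$ \emph{rough} if $A\cap X$ does not agree almost everywhere with an algebraic set. A rough set meets both $A$ and $\neg A$ in positive measure. Its algebraic supersets are rough, and each of its finite algebraic partitions has a rough part. We prove the following by induction on $j$.

\medskip
\noindent\emph{Claim.} Let $V\subseteq\G\times\G^j$ be algebraic, and suppose that $\{x:(x,0)\in V\}$ is rough. Let $E_1,\dots,E_j\in\{A,\neg A\}$. Then the set of $(x,v)\in V$ such that $x+v_i+\langle v_{i+1},\dots,v_j\rangle\subseteq E_i$ for all $i$ has positive measure.
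\medskip

If $\G$ were rough, the claim with $V=\G^{k+1}$ would produce a $k$-flag. So the claim implies the proposition.

The case $j=0$ is clear. For the step from $j$ to $j+1$, write the elements of $V$ as $(x,w,v)$ with $w\in\G$ and $v\in\G^j$. Let $d$ be the degree of $V$, let $E:=E_1$, and put
\[
t(x,v):=\mu\{w:(x,w,v)\in V\text{ and }x+w+\langle v_1,\dots,v_j\rangle\subseteq E\}.
\]
It suffices to find an algebraic set $V'\subseteq\G\times\G^j$ such that $\{x:(x,0)\in V'\}$ is rough and $t>0$ almost everywhere on $V'$. The claim then follows from Fubini's theorem and the induction hypothesis for $V'$ and $E_2,\dots,E_{j+1}$.

\emph{Step 1: a lower bound at $v=0$.} Apply Lemma \ref{lem:alg}(b) to the indicator function of $D:=\{(x,y):(x,y-x,0)\in V\}$. Partition the rough set $\{x:(x,x)\in D\}$ according to the values of the functions $g_i$ and $h_i$, and let $X$ be a rough part. Then $\sum_ig_i(x)h_i(y)$ takes a constant value $\lambda$ on $X\times X$, and $\mu(D\cap(X\times X))=\lambda\mu(X)^2$. This set contains the diagonal of $X$, so $\lambda>0$ by (\ref{eq:null}). Hence for almost all $x\in X$,
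\begin{equation}\label{eq:zero}
t(x,0)\geq\int_{E\cap X}1_D(x,y)\,dy=\lambda\mu(E\cap X)=:\beta>0.
\end{equation}

\emph{Step 2: recurrence.} Let $K:=K_{j+d+1}(\beta/2)$, in setting (II), and $c:=\beta p^{-K(j+1)}/2$. Let $\mathcal T$ be the set of linearly independent $j$-tuples $\tau$ in $\F_p^K$. For $u\in\G^K$ write $\tau u:=(\tau_1\cdot u,\dots,\tau_j\cdot u)$. We show that if $x$ satisfies (\ref{eq:zero}), then
\begin{equation}\label{eq:rec}
\max_{\tau\in\mathcal T}t(x,\tau u)\geq c\qquad\text{for every }u\in\G^K.
\end{equation}
Let $W$ be the set whose measure is $t(x,0)$. For a set of $w$ of measure at least $\beta/2$, the set $\{\omega\in\F_p^K:w+\omega\cdot u\in W\}$ has density at least $\beta/2$. It then contains an affine subspace $\omega_0+U$ of dimension $j+d+1$. Put $w':=w+\omega_0\cdot u$.

The set of $\tau\in U^j$ with $(x,w',\tau u)\in V$ has degree at most $d$ and contains $0$, so its density is at least $p^{-d}$. The linearly dependent tuples have density less than $p^{-d-1}$ in $U^j$. Thus some $\tau\in\mathcal T\cap U^j$ has $(x,w',\tau u)\in V$, and $w'$ belongs to the set whose measure is $t(x,\tau u)$. There are at most $p^{K(j+1)}$ pairs $(\omega_0,\tau)$, so (\ref{eq:rec}) follows.

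\emph{Step 3: the set $V'$.} By Lemma \ref{lem:approx} there is an algebraic set $E'$ with $\mu(E\triangle E')\leq cp^{-j}/4$. Replacing $E$ by $E'$ changes each value of $t$ by at most $c/4$. So by Lemma \ref{lem:alg}(a) there is a real algebraic function $t'$ with $|t-t'|\leq c/4$ almost everywhere. Let $V':=\{t'\geq c/2\}$, so that $t>0$ almost everywhere on $V'$.

For $\tau\in\mathcal T$, the map $(x,u)\mapsto(x,\tau u)$ preserves measure. By (\ref{eq:rec}), the algebraic set
\[
\{(x,u)\in X\times\G^K:(x,\tau u)\notin V'\text{ for all }\tau\in\mathcal T\}
\]
is therefore null, and by (\ref{eq:null}) it is empty. Taking $u=0$ shows that $(x,0)\in V'$ for all $x\in X$. Hence $\{x:(x,0)\in V'\}$ is rough, as required.
\end{proof}

\begin{proofof}{Theorem \ref{thm:flags}}
Suppose that (a) holds and that (b) fails for some $\psi$. For each $i$ choose $A_i\in\calP$ for which no $d\leq i$ has the required property. By Proposition \ref{prop:exact}, the ultraproduct of the $A_i$ agrees almost everywhere with an algebraic set, of degree $d$ say. Then for some $i\geq d$, the set $A_i$ is within density $\psi(d)$ of a set of degree at most $d$, a contradiction.

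Next we show that for all $d$ and $\e$ there is $m_d$ such that every set of degree at most $d$ has a totally $\e/2$-uniform subspace of codimension at most $m_d$. If not, form an ultraproduct of counterexamples, and apply Lemma \ref{lem:alg}(c) to its indicator function. Let $H$ be the common kernel of the linear forms that appear. The first summand is constant on each coset of $H$. All Fourier coefficients of the second are infinitesimal, and since $H$ has finite index, the same is true on each coset. This is a contradiction. Now (c) follows from (b) on taking $\psi(d):=\e p^{-m_d}/2$, because the error then has density at most $\e/2$ on every coset.

Clearly (c) implies (d). Finally, suppose that (a) fails, and take a $(k+1)$-flag for a member of $\calP$. For $i\leq k$ we have $v_i\notin\langle v_{i+1},\dots,v_{k+1}\rangle$, as otherwise the $i$th affine subspace of the flag would contain the next one. So $v_1,\dots,v_k$ are linearly independent. Since $\calP$ is hereditary, it contains a set $A\subseteq\F_p^k$ with the flag $(0,e_1,\dots,e_k)$.

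Let $H\leqslant\F_p^k$ have dimension at least $2$, and let $i<k$ be the first coordinate that does not vanish on $H$. On the coset $e_{i+1}+H$, the function $1_A$ is constant on the hyperplane $x_i=1$. It takes the other value at the points with $x_i=0$ and $x_{i+1}=1$, which have density at least $p^{-2}$. So the densities of $A$ on the hyperplane and on the coset differ by at least $p^{-2}$. This difference is at most the sum of the moduli of $p-1$ non-trivial Fourier coefficients, one of which must exceed $p^{-3}$. Thus every totally $p^{-3}$-uniform subspace has codimension at least $k-1$. As $k$ is arbitrary, (d) fails.
\end{proofof}

\section{Lower bounds}\label{sec:lower}

As in \cite{Green,HLMS}, we force a subspace to annihilate one block of coordinates after another. To keep patterns out, we place the successive stages over the points of a Sidon set.

For a power $q$ of $p$, let $S_q\subseteq\F_q^2$ be $\{(t,t^2):t\in\F_q\}$ if $p$ is odd, and $\{(t,t^3):t\in\F_q\}$ if $p=2$. For each $h\neq0$, the number of $a\in S_q$ with $a+h\in S_q$ is at most one if $p$ is odd, and at most two if $p=2$.

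Let $q$ be the largest power of $p$ with $8q^2\e\leq1$. Put $T:=q-3$, and list $S_q$ as $a_1,a_2,a_3,b_1,\dots,b_T$. Given $\F_p$-spaces $V_0=\{0\},V_1,\dots,V_T$, subsets $X_i\subseteq V_{i-1}$ and maps $\xi_i:X_i\to V_i^*$, let $A$ be the set of $(z,x_0,\dots,x_T)\in\F_q^2\times V_0\times\dots\times V_T$ such that either $z\in\{a_1,a_2,a_3\}$, or for some $i$,
\[
z=b_i,\qquad x_{i-1}\in X_i\qquad\text{and}\qquad\langle\xi_i(x_{i-1}),x_i\rangle=0.
\]
Write $m=\dim V_{i-1}$. We use three kinds of stage.
\begin{enumerate}[(1)]
\item $X_i=V_{i-1}$, and $\xi_i(u)$ lists the multilinear monomials of degree at most $2$ in $u$. Here $\dim V_i=1+m(m+1)/2$.
\item $X_i$ is a linearly embedded copy of $S_{q'}$ with $q'=p^{\lfloor m/2\rfloor}$, $V_i=\F_p^{X_i}$, and $\xi_i(u)$ is the coordinate indexed by $u$.
\item $X_i=V_{i-1}$, $V_i\leqslant\F_p^{X_i}$ is a linear code of relative distance at least $1/4$ and dimension $\lfloor p^m/10\rfloor$, and $\xi_i(u)$ is the coordinate indexed by $u$. Such a code exists by the Gilbert--Varshamov bound.
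\end{enumerate}
Let $A_r$, for $r\in\{1,2,3\}$, be obtained from four stages of kind (1), which give $\dim V_4=11$, followed by $T-4$ stages of kind $(r)$. Then $\dim V_T\geq2^{2^{T-3}}$ for $A_1$, and $\dim V_T\geq\tow(T/2-O(1))$ for $A_2$ and $A_3$.

\begin{lemma}[Only the trivial subspace works]\label{lem:cascade}
If $H$ is $\e$-regular for $A_1$ or $A_3$, or totally $\e$-uniform for $A_2$, then $H=\{0\}$.
\end{lemma}

\begin{proof}
Suppose first that some element of $H$ has $z$-component $h\neq0$. Then $a+h\notin S_q$ for some $a\in\{a_1,a_2,a_3\}$. At least a $q^{-2}$-proportion of the cosets of $H$ meet $\{z=a\}$. On each of them, the set has density $1$ where $z=a$ and density $0$ where $z=a+h$. Expanding the density as a function of $z$, we find a non-trivial Fourier coefficient of size at least $1/(2q^2)>\e$. This is a contradiction, so $z$ vanishes on $H$.

Suppose now that $x_{i-1}$ vanishes on $H$, but that some element of $H$ has $x_i$-component $h\neq0$. If $u\in X_i$ and $\langle\xi_i(u),h\rangle\neq0$, then the set meets each coset with $z=b_i$ and $x_{i-1}=u$ in a hyperplane, and so has a Fourier coefficient of size $1/p$ there. There is always at least one such $u$. At stages of kinds (1) and (3), at least a quarter of all $u\in V_{i-1}$ qualify, and $q^{-2}/4>\e$. Either way we have a contradiction. By induction, every $x_i$ vanishes on $H$.
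\end{proof}

\begin{proofof}{Theorem \ref{thm:lower}}
Since $T\gg\e^{-1/2}$, Lemma \ref{lem:cascade} gives (a) and (b). It remains to show that $A_1$ and $A_2$ have no weak $(3p+5)$-flag.

We first observe that if a linear map $\pi$ sends a set into some $S_{q'}$, then a weak $k$-flag for that set yields a weak $(k-4)$-flag with the same base point and with all $v_i\in\ker\pi$. Indeed, let $a:=\pi(x+v_1)$, and suppose that $h=\pi(v_i)$ and $h'=\pi(v_j)$ are non-zero, where $2\leq i<j$. Then $a$, $a+h$, $a+h'$ and $a+h+h'$ all lie in $S_{q'}$, which forces $p=2$ and $h=h'$. Delete $v_1$ and $v_2$, and let $v_j$ be the last remaining vector outside $\ker\pi$, if there is one. If $p=2$, add $v_j$ to each earlier vector outside $\ker\pi$. This preserves the flag, since weak flags are flags when $p=2$. Now $v_j$ is the only vector outside $\ker\pi$, and we delete it together with a neighbour.

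Given a weak $k$-flag for $A_1$ or $A_2$, apply this with $\pi=z$. We obtain a weak $(k-4)$-flag inside one fibre of $z$. Unless the fibre belongs to a stage of kind (2), the set has degree at most $3(p-1)$ there, and Lemma \ref{lem:degree} gives $k\leq3p+2$. If it is the fibre $z=b_i$ of a stage of kind (2), apply the observation again within it, with $\pi=x_{i-1}$. This gives a weak $(k-8)$-flag inside an affine subspace on which the set has degree at most $p-1$, so $k\leq p+8$. In both cases $k\leq3p+4$.
\end{proofof}

\section{Concluding remarks}\label{sec:remarks}

We can now deduce the dichotomy for hereditary classes.

\begin{proofof}{Corollary \ref{cor:dich}}
If $\calP$ contains all sets, apply Lemma \ref{lem:cascade} to $A_3$. (For $p=2$, the construction of \cite{HLMS} gives a taller tower.) Otherwise choose $S\subseteq\F_p^k$ outside $\calP$. Let $\sigma$ be a pattern on $\F_p^k\times\F_p$ such that $\sigma(\omega,0)=1_S(\omega)$, and $\sigma(\omega,1)=1$ exactly when $\omega=0$. A cube realising $\sigma$ is injective on $\F_p^k\times\{1\}$, and hence on $\F_p^k\times\{0\}$. So every member of $\calP$ omits $\sigma$. The bounds follow from Theorem \ref{thm:tech} and Lemma \ref{lem:K} in setting (II).
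\end{proofof}

Theorem \ref{thm:main} also answers the question from \cite{TW} for individual sets. If $A$ has no $\e$-regular Bohr set of complexity at most $M$, then it realises every pattern on $\{0,1\}^k$ for all $k\leq c\e^3\log\log M-\log\log(2/\e)$, where $c>0$ is absolute.

The set $A_2$ shows that the two improvements to the regularity lemma cannot always be had together. It has an $\e$-regular subspace of at most doubly exponential codimension, and it lies in a class that admits totally uniform subspaces, yet the latter require tower-type codimension. For stable sets, by contrast, one efficient subspace serves both purposes \cite{TW}.

Three quantitative problems remain open. First, the optimal bound in Theorem \ref{thm:main}, for fixed large $k$, lies between $\exp\exp(c\e^{-1/2})$ and $\exp\exp(\e^{-3+o(1)})$, and we do not know the right exponent. Secondly, for $p\geq5$ our bound in Corollary \ref{cor:dich} has a number of exponentials that depends on the class. By Theorem \ref{thm:tech}, an estimate $K_k(\alpha)\leq\exp(\alpha^{-O_{p,k}(1)})$ would reduce this number to two. Finally, we do not know whether the codimension in Theorem \ref{thm:flags}(c) is always at most of tower type.

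\end{document}
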